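\documentclass[aps,prd,amsmath,amssymb,nofootinbib,onecolumn]{revtex4}

\begin{document}

\title{The Full Range of Local Non-Gaussianity from General Single-field Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which local non-Gaussianities can be produced by non-attractor inflation with a general Lagrangian $P(X,\phi)$. For a monotonically rolling inflaton in the decoupling limit, a smooth map from a bounded range of a Gaussian field to the curvature perturbation occurs if and only if its derivative is positive. Every such map is realized by a stable, subluminal model that is canonical outside a finite field range and ends in slow roll. We also solve the non-attractor phase to all orders at any sound speed, give $g_{NL}$ through an arbitrary exit, and correct its small sound speed value by a factor of eight. The tree-level in-in correlators of every order take this local form for a wide class of initial states.
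\end{abstract}

\maketitle

The curvature perturbation $\zeta$ left by inflation \cite{Guth,Linde,Albrecht,Mukhanov} is close to Gaussian, and small deviations carry information about the interactions of the inflaton. Interactions that act outside the horizon give the local form \cite{Komatsu}
\begin{align}\label{local}
\zeta(\mathbf x)=F\big(s(\mathbf x)\big)=\zeta_g+\frac35 f_{NL}\zeta_g^2+\frac{9}{25}g_{NL}\zeta_g^3+\cdots ,
\end{align}
where $s$ is a Gaussian field and $\zeta_g=F'(0)s$. The first coefficients of $F$ set the bispectrum and the trispectrum. Its behavior at finite $s$ sets the abundance of rare objects.

To test single-field inflation as a class, one needs to know which functions $F$ it allows. On an attractor, Maldacena's consistency relation \cite{Maldacena,Creminelli} gives $f_{NL}=\frac{5}{12}(1-n_s)$ in the squeezed limit, which leaves almost no freedom. The relation fails when the slow-roll parameter $\epsilon$ falls faster than $a^{-3}$, because $\zeta$ then has a growing mode outside the horizon. Ultra slow roll, with $\epsilon\propto a^{-6}$, is the scale-invariant case \cite{Namjoo,Martin}. Earlier work on $F$ in this regime follows two lines:
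\begin{itemize}
\item The first computes low orders for non-canonical kinetic terms. A small sound speed gives $f_{NL}\sim1/c_s^2$ \cite{Chen1}. Huang and Wang \cite{HW} obtained $f_{NL}$, $g_{NL}$ and $\tau_{NL}$ for general $P(X,\phi)$ at $c_s\ll1$, and found them unchanged in Bogoliubov states. The bispectrum was later extended to any $c_s$ \cite{Chen2,Akhshik} and, in shift-symmetric theories, derived from a soft theorem \cite{Finelli}. Cai et al.~\cite{Cai1} showed that the exit to slow roll matters. A smooth exit erases $f_{NL}$ for a canonical field and suppresses it in the model of \cite{Chen1}.
\item The second computes the whole function with the $\delta N$ formalism \cite{Salopek,Sasaki,Lyth}, one family of models at a time. Piecewise quadratic potentials give logarithms \cite{Pi}, while steps and other features give a variety of tails \cite{Cai2,Hooshangi}. Recent results include all tree amplitudes for canonical ultra slow roll followed by slow roll \cite{Nassiri}, and a logarithmic map with $f_{NL}\le5/2$ for shift-symmetric power-law kinetic terms \cite{Yang}.
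\end{itemize}
To our knowledge, the set of attainable functions $F$ has not been determined.

In this paper we determine it, for an inflaton that rolls monotonically. The absence of ghosts forces $F'>0$, and there is no other restriction, even if we demand subluminal propagation, a smooth exit, and a canonical field before and after the exit. Along the way we extend the result of \cite{HW} to all orders, all sound speeds and all exits. The action is
\begin{align}
S=\int d^4x\sqrt{-g}\left[\frac{M_p^2}{2}R+P(X,\phi)\right],\qquad X=-\frac12 g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi .
\end{align}
We work in the decoupling limit, $M_p\to\infty$ at fixed $H$, in which $\epsilon/c_s^2\to0$ and a constant in $P$ supports a de Sitter geometry. Additive constants in $P$ then play no further role. We set $H=1$ and $a=e^t$, and redefine the inflaton so that the background is $\phi=t$.

It is convenient to regard $P$ as a function of $\phi$ and $v=\sqrt{2X}$. The momentum, energy density and sound speed are
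\begin{align}
p=P_{,v}~,\qquad \rho=vp-P~,\qquad c_s^2=\frac{p}{vP_{,vv}}~.
\end{align}
For a homogeneous field with $v=\dot\phi>0$, the equation of motion $\dot p+3p=P_{,\phi}$ is equivalent to
\begin{align}\label{cont}
\dot\rho=-3vp~.
\end{align}
We call $P$ \emph{healthy} if it is smooth and has $P_{,X}>0$ and $P_{,XX}\ge0$ for all $X>0$. Equivalently $p>0$ and $0<c_s^2\le1$, so that there is no ghost, gradient instability or superluminal propagation. The usual couplings \cite{ChenTri} are the following derivatives at $v=1$:
\begin{align}
\Sigma=\frac12P_{,vv}~,\qquad \lambda=\frac1{12}P_{,vvv}~,\qquad \mu=\frac1{24}P_{,vvvv}~.
\end{align}

We take the non-attractor phase to have constant $\eta=\dot\epsilon/\epsilon$, constant $c_s$ and constant ratios of couplings. That is,
\begin{align}\label{early}
P=e^{\eta\phi}G(v)\quad\text{for }\phi\le\phi_1~,\qquad \gamma\equiv-(3+\eta)>0~,
\end{align}
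where $(3+\eta)G'(1)=\eta G(1)$ ensures that $\phi=t$ is a solution. The Lagrangian for $\phi>\phi_1$ is arbitrary. The growing mode is $\zeta\propto a^\gamma$ and $n_s-1=3-\gamma$, so ultra slow roll has $\gamma=3$. A canonical field on a flat potential has $\gamma=3$ and $G\propto v^2$. The non-attractor phase of \cite{Chen1} has $G\propto v^{1+1/c_s^2}+\text{const}$.

\medskip

We first solve this phase non-linearly. Define
\begin{align}
W(v)=-\frac1\gamma\left[3G'+\eta(vG'-G)\right],\qquad W(1)=0~,\qquad W'=-\frac{3+\eta v}{\gamma}\,G''~.
\end{align}
The homogeneous equation of motion is $G''\dot v=\gamma W$. Hence $\dot W=-(3+\eta v)W$, and
\begin{align}\label{charge}
s\equiv-\frac{W(v)\,e^{3t+\eta\phi}}{\gamma G''(1)}
\end{align}
is conserved. We use $s$ to label the solutions that approach the background in the past, $t-\phi\to0$. Let $N(\phi,s)$ be the time at which solution $s$ reaches the field value $\phi$. In the $\delta N$ formalism, $Z=N-\phi$ is the curvature perturbation on that comoving slice. Since $dZ=(1-v)dt=(1-v)G''dv/(\gamma W)$, we obtain $Z=\Phi(se^{\gamma\phi})$, where $\Phi(y)$ is given parametrically by
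\begin{align}\label{Phi}
\Phi=\frac1\gamma\int_1^v\frac{(1-v')\,G''(v')}{W(v')}\,dv'~,\qquad y=-\frac{W(v)\,e^{3\Phi}}{\gamma G''(1)}~.
\end{align}
Near $v=1$ we have $\Phi\simeq y\simeq(1-v)/\gamma$. Thus $\Phi$ is smooth near $y=0$, and $s$ is the amplitude of the linear growing mode. The map in (\ref{local}) is
\begin{align}\label{Fdef}
F(s)=Z(\phi_f,s)~,
\end{align}
where $\phi_f$ labels the final slice and may be sent to infinity on an attractor. Below we derive (\ref{local}) and (\ref{Fdef}) from the in-in formalism, with $s$ Gaussian.

Equation (\ref{Phi}) holds for any kinetic function. For a pure power $G\propto v^{1+1/c_s^2}$ one has $\gamma=3c_s^2$, and it gives the known logarithm $\Phi=-\gamma^{-1}\ln(1-\gamma y)$ \cite{Pi,Yang}. For the model of \cite{Chen1} with $\gamma=3$, put $m=1/c_s^2$ and normalize $G'=v^m$. Then
\begin{align}
W=\frac{2m\,v^{m+1}-(m-1)}{m+1}-v^m .
\end{align}
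Take $m\to\infty$ at fixed $q=v^m$. Then $W\to q-1$, $m(1-v)\to-\ln q$ and $3my\to1-q$, so all orders sum to a dilogarithm:
\begin{align}\label{dilog}
\zeta\simeq\frac{c_s^2}{3}\,\mathrm{Li}_2\!\left(\frac{3\zeta_g}{c_s^2}\right),\qquad c_s\ll1~,\quad \zeta_g<\frac{c_s^2}{3}~.
\end{align}

\medskip

Next we follow the solutions through an arbitrary exit, assuming that they keep $v>0$. Let $E(\phi,s)$ be the energy density of solution $s$ at $\phi$, and regard $p$ and $v=1/N_{,\phi}$ as functions of $(\phi,s)$ too. Equation (\ref{cont}) and the definition of $\rho$ give
\begin{align}\label{HJ}
E_{,\phi}=-3p~,\qquad E_{,s}=v\,p_{,s}~.
\end{align}
Therefore $E_{,s\phi}=-3N_{,\phi}E_{,s}$, and $e^{3N}E_{,s}$ does not depend on $\phi$. This is the decoupling limit of a Hamilton--Jacobi identity of Salopek and Bond \cite{Salopek}. As $\phi\to-\infty$ we have $E=e^{\eta\phi}(vG'-G)$ and $v_{,s}\simeq-\gamma e^{\gamma\phi}$, which fixes the constant:
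\begin{align}\label{Es}
E_{,s}=-w\,e^{-3N}~,\qquad p_{,s}=-w\,e^{-3N}N_{,\phi}~,\qquad w\equiv\gamma G''(1)>0~.
\end{align}
Using $p_{,s}=P_{,vv}v_{,s}$, we find
\begin{align}\label{K}
K\equiv N_{,\phi s}=-\frac{v_{,s}}{v^2}=\frac{w\,e^{-3N}}{v^3P_{,vv}}~,\qquad F'(s)=\int_{-\infty}^{\phi_f}K(\phi,s)\,d\phi~.
\end{align}
The integrand is positive when there is no ghost. This proves one half of our main result:
\begin{quote}
\emph{In every healthy model, $F'>0$ on any interval of $s$ whose solutions roll monotonically to the final slice.}
\end{quote}

The non-Gaussian estimators follow by differentiating (\ref{K}). With $\ell=3v+v^2P_{,vvv}/P_{,vv}$ we have $K_{,s}=K(\ell K-3N_{,s})$. Since $K=\partial_\phi N_{,s}$, this gives
\begin{align}
F''&=-\frac32F'^2+\int\ell K^2\,d\phi~,\\
F'''&=-3F'F''+\int\left[(2\ell^2-v^2\ell_{,v})K^3-6\ell N_{,s}K^2\right]d\phi~.
\end{align}
On the background, $\ell=3+6\lambda/\Sigma$ and $\ell_{,v}=3+12\lambda/\Sigma+12\mu/\Sigma-36\lambda^2/\Sigma^2$. Let $u(t)=N_{,s}(t,0)/F'(0)$ be the linear growing mode. It obeys $\dot u\propto1/(a^3\Sigma)$ and rises from $0$ to $1$. Then $f_{NL}=5F''/(6F'^2)$ and $g_{NL}=25F'''/(54F'^3)$ become
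\begin{align}
f_{NL}&=-\frac54+\frac52\int\left(1+\frac{2\lambda}{\Sigma}\right)\dot u^2\,dt~,\label{fgen}\\
g_{NL}&=\frac{25}{12}-\frac{25}{6}\int\left(1+\frac{2\lambda}{\Sigma}\right)(1+2u)\,\dot u^2\,dt
+\frac{25}{18}\int\left(5+\frac{20\lambda}{\Sigma}+\frac{36\lambda^2}{\Sigma^2}-\frac{4\mu}{\Sigma}\right)\dot u^3\,dt~.\label{ggen}
\end{align}
As for any map of the form (\ref{local}), $\tau_{NL}=(6f_{NL}/5)^2$, which saturates the Suyama--Yamaguchi relation \cite{SY}.

As a check, join a flat canonical potential to a linear one at $t=0$, and let $r$ be the ratio of the final velocity to the velocity at the joint. Then $\dot u\propto e^{3t}$ for $t<0$ and $\dot u\propto e^{-3t}[r+(1-r)e^{-3t}]^{-2}$ for $t>0$. Equation (\ref{fgen}) gives $f_{NL}=\frac52r^2/(1+r)^2$, in agreement with \cite{Cai1}.

The setting of \cite{HW} is $\gamma=3$ and $\phi_f=\phi_1$. There $u=e^{3(t-\phi_1)}$, and the integrals of $\dot u^2$, $u\dot u^2$ and $\dot u^3$ are $3/2$, $1$ and $3$. For any sound speed,
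\begin{align}\label{usr}
f_{NL}=\frac52+\frac{15}{2}\frac{\lambda}{\Sigma}~,\qquad
g_{NL}=\frac{25}{3}+\frac{325}{6}\frac{\lambda}{\Sigma}+\frac{50}{3}\left(\frac{9\lambda^2}{\Sigma^2}-\frac{\mu}{\Sigma}\right).
\end{align}
The model of \cite{Chen1} has $\lambda/\Sigma=(m-1)/6$ and $\mu/\Sigma=(m-1)(m-2)/12$, so that
\begin{align}
f_{NL}=\frac54\left(1+\frac1{c_s^2}\right),\qquad g_{NL}=\frac{25}{36}\left(1+\frac{7}{c_s^2}+\frac{4}{c_s^4}\right).
\end{align}
The first value is that of \cite{Chen2}. The second equals the canonical value $25/3$ at $c_s=1$ and agrees with (\ref{dilog}) at small $c_s$.

The leading term of $f_{NL}$ in (\ref{usr}) agrees with \cite{HW}, but the last coefficient of $g_{NL}$ is $50/3$ where \cite{HW} has $25/12$. The Hamiltonian used there confirms our value. Its interactions are $2a^3\lambda\dot\zeta_g^3+a^3(9\lambda^2/\Sigma-\mu)\dot\zeta_g^4$, where $2a^3\Sigma\dot\zeta_g$ is the conserved momentum. Hamilton's equation reads
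\begin{align}
\dot\zeta=\dot\zeta_g+\frac{3\lambda}{\Sigma}\dot\zeta_g^2+2\left(\frac{9\lambda^2}{\Sigma^2}-\frac\mu\Sigma\right)\dot\zeta_g^3~.
\end{align}
Integrating with $\zeta_g\propto a^3$ gives the cubic term $6(9\lambda^2/\Sigma^2-\mu/\Sigma)\zeta_g^3$. In the standard normalization (\ref{local}), this is eight times the quoted $g_{NL}$.

\medskip

We now turn to the converse. Let $P_-$ be any healthy Lagrangian of the form (\ref{early}), for example canonical ultra slow roll. Let $P_+=A(X+3\phi)$ with any $A>0$. This is a canonical field on a linear potential, whose slow-roll attractor is $\phi=t$.
\begin{quote}
\emph{Let $F$ be smooth on a compact interval $I$ containing $0$ in its interior, with $F(0)=0$ and $F'>0$. Then there are $\phi_1<\phi_2$ and a healthy $P$, equal to $P_-$ for $\phi\le\phi_1$ and to $P_+$ up to a constant for $\phi\ge\phi_2$, with the following property. Every solution with $s\in I$ rolls monotonically onto the slow-roll attractor, and $Z(\phi,s)\to F(s)$ as $\phi\to\infty$.}
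\end{quote}
Reconstructions of $P$ from the power spectrum and bispectrum \cite{Bean} fix a few of its derivatives along the background. Here we need $P$ on a whole strip of phase space. The idea is to choose the family $N(\phi,s)$ first and then read (\ref{HJ}) and (\ref{Es}) backwards. Extend $F$, keeping $F'>0$, to a slightly larger interval $\tilde I=[s_-,s_+]$, and set
\begin{align}
L=s_+-s_-~,\qquad \Delta=F(s_+)-F(s_-)~,\qquad \kappa=\frac{e^{-3\Delta}}{8L}~.
\end{align}
All bounds below are uniform in $s\in\tilde I$.

First we fix the two ends of the family. For sufficiently negative $\phi$, the solutions of $P_-$ are $N^-=\phi+\Phi(se^{\gamma\phi})$, and $0<K^-=O(e^{\gamma\phi})$. For sufficiently large $\phi$, define $N^+(\phi,s)$ by the following solutions of $P_+$:
\begin{align}\label{late}
\phi=t'+\frac{b(s)}{3}e^{-3t'}~,\qquad t'=t-F(s)~,\qquad b(s)=\frac wA\int_0^se^{-3F(s')}ds'~.
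\end{align}
They satisfy $N^+(\phi,0)=\phi$, $N^+-\phi\to F$ and $N^+_{,s}\to F'$. Their velocity is $v=1-be^{-3t'}$, and at fixed $\phi$ one finds $\partial v/\partial b=-e^{-3t'}/v$. Since $E=A(v^2/2-3\phi)$, we get $E_{,s}=-Ae^{-3t'}b'(s)=-we^{-3N^+}$. So this family obeys (\ref{Es}) with the same $w$ as the early one. By (\ref{K}), $0<K^+=O(e^{-3\phi})$.

Second, we join the ends. Choose $\phi_1$ so negative that $K^-\le\kappa/2$ for $\phi\le\phi_1+3$ and $\int_{-\infty}^{\phi_1+3}K^-d\phi<F'/2$. Choose $\phi_2>\phi_1+6$ so large that $K^+$ obeys the same two bounds on $\phi\ge\phi_2-3$. Let $\chi_-(\phi)$ fall smoothly from $1$ to $0$ on $[\phi_1+2,\phi_1+3]$, and let $\chi_+$ rise from $0$ to $1$ on $[\phi_2-3,\phi_2-2]$. Let $\beta(\phi)$ be a smooth function of unit integral, positive on $(\phi_1+2,\phi_2-2)$ and zero elsewhere. Increasing $\phi_2$ if needed, we can arrange $\beta F'\le\kappa/2$. Define
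\begin{align}
K&=\chi_-K^-+\chi_+K^++\beta(\phi)\left[F'(s)-\int_{-\infty}^\infty(\chi_-K^-+\chi_+K^+)\,d\phi'\right],\\
N&=\phi+\int_0^sds'\int_{-\infty}^\phi d\phi'\,K(\phi',s')~.
\end{align}
The bracket lies between $0$ and $F'$ and is positive. Hence $0<K\le\kappa$ and $\int K\,d\phi=F'$. It follows that $N=N^-$ for $\phi\le\phi_1+2$ and $N=N^+$ for $\phi\ge\phi_2-2$. We also have $|N_{,\phi}-1|\le\kappa L<1/2$ and $0<N_{,s}\le F'$. The latter implies that $N$ varies by at most $\Delta$ across $\tilde I$.

Third, we choose the background momentum $\bar p(\phi)$, which is still free. Equation (\ref{Es}) requires $p=\bar p-J$, and the sound speed $c_s^2=p\,v_{,s}/(v\,p_{,s})$ will then be $p/B$, where
\begin{align}
J=w\int_0^se^{-3N}N_{,\phi}\,ds'~,\qquad B=\frac{w\,e^{-3N}N_{,\phi}^2}{K}~.
\end{align}
Call a value of $\bar p$ admissible at $\phi$ if
\begin{align}\label{adm}
0<\bar p-J(\phi,s)\le B(\phi,s)\qquad\text{for all }s\in\tilde I~.
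\end{align}
With $M=we^{-3N(\phi,s_-)}$, the bounds above give
\begin{align}
0\le J(\phi,s_+)-J(\phi,s)\le\frac32LM~,\qquad B\ge\frac{Me^{-3\Delta}}{4\kappa}=2LM~.
\end{align}
Therefore $\hat p=J(\phi,s_+)+LM/2$ is admissible at every $\phi$. The background momentum of $P_-$ is admissible for $\phi\le\phi_1+2$, because $P_-$ is healthy and $N=N^-$ there. Likewise that of $P_+$ is admissible for $\phi\ge\phi_2-2$. The admissible values at each $\phi$ form an interval. We can thus interpolate smoothly from the momentum of $P_-$ to $\hat p$ on $[\phi_1+1,\phi_1+2]$, and from $\hat p$ to the momentum of $P_+$ on $[\phi_2-2,\phi_2-1]$. This defines an admissible $\bar p(\phi)$ everywhere.

Fourth, we write down the Lagrangian. Let $\bar E(\phi)$ solve $\bar E'=-3\bar p$ and match the background energy of $P_-$ at early times. Put
\begin{align}\label{P0}
v=\frac1{N_{,\phi}}~,\qquad E=\bar E-w\int_0^se^{-3N}ds'~,\qquad P^0=vp-E~.
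\end{align}
Since $v_{,s}=-v^2K<0$, we may eliminate $s$ in favor of $v$. This makes $P^0$ a smooth function on a strip of the $(\phi,v)$ plane around $v=1$. Both equations (\ref{HJ}) hold by direct differentiation. The second gives $P^0_{,v}=p$, so $E$ is the energy density of $P^0$. The first is then (\ref{cont}), so every curve $t=N(\phi,s)$ solves the equation of motion. By (\ref{adm}), $p>0$ and $0<c_s^2\le1$ on the strip. On the strip, $P^0$ coincides with $P_-$ for $\phi\le\phi_1+1$, and with $P_+$ up to a constant for $\phi\ge\phi_2-1$.

Finally we extend $P^0$ beyond the strip. Take a smooth function $0\le\theta(\phi,X)\le1$ that equals $1$ on the strip swept out by $I$ and is supported inside the strip swept out by $\tilde I$. Define $P^1$ by $P^1_{,XX}=\theta P^0_{,XX}$, with the same value and $X$ derivative as $P^0$ at $v=1$. Then $P^1_{,XX}\ge0$. Also $P^1_{,X}$ is nowhere smaller than the value of $P^0_{,X}$ at the lower edge of the larger strip, which is positive. So $P^1$ is healthy, and it equals $P^0$ on the smaller strip. Convex combinations of healthy Lagrangians with $\phi$-dependent weights are healthy. We obtain $P$ by passing in this way from $P_-$ to $P^1$ on $[\phi_1,\phi_1+1]$, and from $P^1$ to $P_++\text{const}$ on $[\phi_2-1,\phi_2]$. Nothing changes on the smaller strip, so the solutions with $s\in I$ are still $t=N(\phi,s)$. They end as in (\ref{late}), which completes the proof.

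The two halves together have several consequences:
\begin{itemize}
\item Any finite list of values $f_{NL},g_{NL},\ldots$ occurs, because any Taylor polynomial with $F'(0)>0$ can be continued to a function with $F'>0$. This includes large negative $f_{NL}$, and large $g_{NL}$ with $f_{NL}=0$. The class therefore implies no relation among these coefficients. What remains is the factorization of the other tree amplitudes into them \cite{SY,Nassiri}.
\item The suppression by a smooth exit found in \cite{Cai1} is not universal. Choosing $F=\Phi$ gives a smooth exit that preserves the map (\ref{Phi}) exactly.
\item A non-perturbative consistency relation survives the growing mode. Since $F$ is increasing, each region $\zeta>\zeta_0$ of the coarse-grained field is a region $s>s_0$ of a Gaussian field. The one-point distribution can be chosen freely on a bounded range, but once it is mapped to a Gaussian, the whole field is Gaussian on that range. In particular, the quadratic truncation of (\ref{local}) is realizable exactly on intervals where $1+\frac65f_{NL}\zeta_g>0$.
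\end{itemize}

\medskip

It remains to connect $F$ with the quantum correlators and to examine the role of the initial state. At tree level, in-in correlators can be computed by iterating the Heisenberg equation of motion \cite{Musso}. With $\pi=\phi-t$, this equation in the phase (\ref{early}) is
\begin{align}\label{pieom}
\ddot\pi-\gamma\dot\pi-\frac{c_s^2}{a^2}\partial^2\pi=\mathcal S[\pi]~.
\end{align}
Here $\mathcal S$ is a power series with constant coefficients in the first and second derivatives of $\pi$. It starts at quadratic order, and spatial derivatives enter in pairs, each pair with a factor $a^{-2}$.

Consider an $n$-point function of fixed shape, and let $k$ be the largest of its momenta and their partial sums. Define $t_*$ by $a_*=k$, and write $g=a/a_*$ and $g_1=e^{\phi_1}/k\gg1$. Fix $\delta$ with $0<\delta\le2$ and $\delta<\gamma$. For ultra slow roll we can take $\delta=2$. We expand $\pi=\sum_j\pi_j$ in powers of the data $(\pi,\dot\pi)$ at $t_*$. The estimates below refer to the momentum-space kernels that multiply these data.

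For $t\ge t_*$, the gradient term in (\ref{pieom}) has a coefficient $O(g^{-2})$, which is integrable in time. Iterating in it gives the linear solution and the retarded Green function,
\begin{align}
\pi_1=-s\,a^\gamma+O(g^{\gamma-\delta})~,\qquad
\mathcal G(t,t')=\frac{e^{\gamma(t-t')}-1}{\gamma}+O\!\left(g(t')^{-2}e^{\gamma(t-t')}\right).
\end{align}
The first equation defines the field $s(\mathbf x)$ as a linear combination of the data. Let $\sum_jc_j(sa^\gamma)^j$ be the expansion of $\pi$ on the homogeneous solution labelled by $s$. We claim that
\begin{align}\label{induct}
\pi_j=c_j\,\big(s(\mathbf x)a^\gamma\big)^j+O(g^{j\gamma-\delta})~,
\end{align}
and likewise for its time derivatives. Suppose this holds below order $j\ge2$. The source at order $j$ then equals its homogeneous value up to $O(g^{j\gamma-\delta})$, since terms with spatial derivatives are $O(g^{j\gamma-2})$. Integrating the homogeneous source against the first term of $\mathcal G$ gives $c_j(sa^\gamma)^j$, plus a term $O(g^\gamma)$ from the lower limit. The remaining terms are bounded by a constant times $\int_{t_*}^te^{\gamma(t-t')}g(t')^{j\gamma-\delta}dt'$. Because $j\gamma-\delta>\gamma$, both errors are $O(g^{j\gamma-\delta})$. This proves (\ref{induct}).

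On the fixed interval $\phi_1\le t\le\phi_f$, the kernels obey linear differential equations with smooth coefficients. The momenta enter these only through terms $O(g_1^{-2})$, so the relative error stays $O(g_1^{-\delta})$. The comoving slice is $t=\phi_f+Z(\mathbf x)$, with induced metric $e^{2\phi_f+2Z}\delta_{il}-\partial_iZ\partial_lZ$. Hence $\zeta=Z$ up to further gradient terms. We conclude that the term of order $j$ in $\zeta$ is the term of order $j$ in $F(s(\mathbf x))$, of size $O(g_1^{j\gamma})$, with an error $O(g_1^{j\gamma-\delta})$. On a later attractor $\zeta$ is conserved \cite{Lyth}. For $P_+$ this is explicit, since $\pi$ is then a free massless field.

The state enters only through the correlators of the data. We assume that it is homogeneous and isotropic and that, in units of $k$, its connected $r$-point functions at $t_*$ are $O(\sigma^{2r-2})$ for a small $\sigma$. We also assume that the power spectrum of $a_*^\gamma s$ is of order $\sigma^2$, so that the growing mode is not tuned away. The state may be mixed or non-Gaussian. These conditions hold in the Bunch--Davies vacuum. Away from folded singularities they also hold in Bogoliubov states with fixed coefficients satisfying $C_++C_-\ne0$.

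Reordering the operators inside a single $\zeta$ produces only loops. A tree contribution joins the $n$ factors of $\zeta$ through $h$ connected correlators of the data, of orders $r_1,\ldots,r_h\ge2$. Counting the edges of the tree gives $\sum_ir_i=n+h-1$, so its size is at most
\begin{align}
\sigma^{2n-2}\,g_1^{\gamma(n+h-1)}~,\qquad h\le n-1~.
\end{align}
The largest terms have $h=n-1$ and contain only two-point functions. All others are smaller by at least $g_1^{-\gamma}$. In the largest terms only $s$ appears, and its Fourier modes commute with each other, being the same real combination of field and momentum at $\pm\mathbf k$. Thus, at tree level and for every $n$,
\begin{align}\label{inin}
\langle\zeta_{\mathbf k_1}\cdots\zeta_{\mathbf k_n}\rangle_c
=\langle F(s)_{\mathbf k_1}\cdots F(s)_{\mathbf k_n}\rangle_c
+O\!\left[(\sigma g_1^\gamma)^{2n-2}\,g_1^{-\delta}\right],
\end{align}
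where $s$ on the right is a classical Gaussian field. The state fixes the power spectrum of $s$ and has no effect on $F$. This extends the robustness found in \cite{HW} to all orders, and to mixed and non-Gaussian states.

\medskip

To conclude, a monotonically rolling inflaton with a non-attractor phase can produce every smooth local map with $F'>0$ on a bounded range, and no other. The non-attractor phase itself gives the map (\ref{Phi}), and (\ref{fgen}) and (\ref{ggen}) give the estimators after any exit. These statements hold in the decoupling limit, for modes that leave the horizon well before the phase ends. Equation (\ref{inin}) establishes the local form order by order at tree level. At finite $s$ we use $F$ in the usual separate-universe sense, without loops or quantum diffusion.

Several questions remain open. Our construction shows that the models exist, but not that they are radiatively stable, and it keeps the tuned initial conditions of non-attractor inflation. Its exit also leaves features in the power spectrum on smaller scales. It would be useful to know which maps survive when that spectrum, the cutoff or the duration of the exit is prescribed. The positivity argument also needs $\dot\phi\ne0$, so an inflaton that turns around may produce maps outside this class.

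\end{document}
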